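\documentclass[10pt]{amsart}
\usepackage{amssymb,esint}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\nn}{\mathbf n}
\newcommand{\di}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Equidistribution via the maximum principle]{Equidistribution of energy and charge in 2D Coulomb systems via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rota Nodari and Serfaty proved that ground states of two-dimensional Coulomb systems are equidistributed down to the microscopic scale: a large square carries the minimal renormalized energy per unit area, and its net charge is at most of the order of its perimeter. We give a short self-contained proof, covering prescribed boundary data (with the estimates up to the boundary), periodic boundary conditions, and the confined Coulomb gas. Moving a single charge and applying the maximum principle bounds the electric field directly at unit scale. The energy is then identified by a comparison in which charges are placed at random in a thin layer. The proof needs no bootstrap on scales, no ball construction or mass displacement, and no tiling by cells of integer charge.
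\end{abstract}

\maketitle

\section{Introduction}

The renormalized energy $W$ of Sandier and Serfaty \cite{ss1} is the Coulomb energy per unit area of infinitely many point charges in a neutralizing background. It governs the microscopic arrangement of the minimizers of
\begin{equation}\label{wn}
w_n(x_1,\dots,x_n)=-\sum_{i\ne j}\log|x_i-x_j|+n\sum_{i=1}^nV(x_i),\qquad x_i\in\RR^2,
\end{equation}
see \cite{ss2}. Rota Nodari and Serfaty \cite{rns} showed that for these minimizers, and for minimizers of $W$ in a box or a torus, both the energy and the number of points take their expected values in every large enough square. Our purpose is to give a simpler proof of their theorems.

The proof in \cite{rns} follows a scheme of Alberti, Choksi and Otto \cite{aco}. An energy bound is carried from the size of the system down to the unit scale by a bootstrap. Each step uses the mass displacement theorem of \cite{ss1}, which rests on the ball construction, and a screening construction, in which a boundary layer is tiled by cells of integer charge. Petrache and Rota Nodari \cite{prn} extended the result to higher dimensions. Armstrong and Serfaty \cite{as} extended it to positive temperature and obtained rates for the energy, which we do not recover. These two works truncate the charges instead of displacing mass, but they keep the bootstrap and the screening. Sampling and interpolation of weighted polynomials provide another route to discrepancy bounds for \eqref{wn}, see \cite{aoc,ar,mr}, but do not address the energy. The recent preprint \cite{oai} identifies $\min W$ as the energy of the triangular lattice; we make no use of this.

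The present proof has three ingredients.

The first replaces the bootstrap. In a minimizer, each charge sits at the minimum of the potential created by the rest of the system. This observation underlies Lieb's separation argument \cite[Theorem 4]{rns}, and it and its variants have given upper bounds on the density \cite{lry,thoma} and bounds on the potential \cite{lewin}. It shows that the potential near a charge exceeds the potential anywhere else by at most the logarithm of the distance. Away from the charges, however, the potential is strictly subharmonic, and a barrier forces it to grow quadratically, as in Caffarelli's nondegeneracy lemma for the obstacle problem \cite{caf}. So there are no large holes, and the field is locally bounded in $L^p$, $p<2$. The discrepancy bound then follows from Gauss' theorem, with no energy estimate at all. We do not know of an earlier proof along these lines.

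The second replaces mass displacement by one integration by parts. We truncate the charges, in the spirit of \cite{rs,as}, at a radius proportional to the value of the cutoff function. Related inequalities were obtained with the ball construction in \cite{ss1,st}.

The third replaces the tiling. An explicit vector field spreads the boundary flux into a continuous density of charge, from which points are drawn independently. The idea of such a fluid layer is due to Lewin, Lieb and Seiringer \cite{lls}; see \cite{lau} for dimension two. Random charges also appear in the screening of \cite{as}.

From \cite{aco,rns} we keep the reflection of Neumann minimizers, and the use of minimality in subsquares whose boundary is selected by averaging.

\subsection{The renormalized energy: definitions}

We write $K_\ell(a)=a+[-\ell,\ell]^2$ and $K_\ell=K_\ell(0)$, and call $\ell$ the \emph{size} of this square. We fix $p\in(1,2)$ and $\gamma\in(\frac{3-p}2,1)$; note that $\gamma>\frac12$. In statements without boundary data, any such pair will do.

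\begin{defi}
A \emph{field} in $U$ with background $\rho\in L^\infty$ is a vector field $E$ such that
\[
\di E=2\pi(\nu-\rho)\quad\text{in }U,\qquad \nu=\sum_{z\in\Lambda}\delta_z .
\]
Here $\Lambda$ is a locally finite set of \emph{charges}, none on $\partial U$, $E\in L^2_{loc}(\overline U\setminus\Lambda)$, and $E-\frac{x-z}{|x-z|^2}$ is bounded near each charge $z$. The \emph{flux} of $E$ is its outer normal trace $E\cdot\nn$, which is required to lie in $L^p(\partial U)$. We set
\[
W(E,\chi)=\lim_{\delta\to0}\Big(\frac12\int_{U\setminus\bigcup_zB(z,\delta)}\chi|E|^2+\pi\log\delta\sum_{z\in\Lambda}\chi(z)\Big).
\]
\end{defi}

The symbol $\chi_{K_\ell(a)}$ denotes any function with $\1_{K_{\ell-1}(a)}\le\chi\le\1_{K_\ell(a)}$ and $|\nabla\chi|\le C_0$, where $C_0\ge1$ is fixed.

\begin{defi}
For $m>0$, let $\mathcal A_m$ be the class of curl-free fields in $\RR^2$ with background $m$ and $\nu(K_R)=O(R^2)$. We set
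\[
W(E)=\limsup_{R\to\infty}\frac{W(E,\chi_{K_R})}{|K_R|},\qquad \sigma_m^*=\inf_{\mathcal A_m}W .
\]
\end{defi}

The infimum is attained \cite{ss1}, but we shall not need this. On a square $Q$ of size $\ell$, we consider the following conditions on a flux $\varphi$:
\begin{gather}
\frac1{2\pi}\int_{\partial Q}\varphi+\int_Q\rho\in\NN,\tag{$\mathrm{HB}_1$}\label{hb1}\\
\int_{\partial Q}|\varphi|^p\le M\ell^{2-\gamma}.\tag{$\mathrm{HB}_2$}\label{hb2}
\end{gather}
The first holds for the flux of any field. We call $\varphi$ \emph{good} if both hold, with $M$ independent of $\ell$. Error terms may depend on $M$, but are otherwise uniform in $\varphi$.

\begin{defi}
Under \eqref{hb1}, $F(Q;\rho,\varphi)$ is the minimum of $W(E,\1_Q)$ over curl-free fields in $Q$ with background $\rho$ and flux $\varphi$, and $\sigma_\varphi(K_L;m)=F(K_L;m,\varphi)/|K_L|$. If $\TT_L=\RR^2/(2L\mathbb Z)^2$ and $m|\TT_L|\in\NN$, then $\sigma_{per}(L;m)$ is the minimum of $W(E,\1_{\TT_L})/|\TT_L|$ over curl-free fields in $\TT_L$ with background $m$.
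\end{defi}

\subsection{Main results on the renormalized energy}

The next two statements are Theorems 1 and 2 of \cite{rns}. The exponent $\beta\in(0,1)$ in the distance $L^\beta$ to the boundary, unspecified there, is here $\frac12$.

\begin{thm}\label{th1}
Let $m,M>0$. Then $\sigma_\varphi(K_L;m)\to\sigma_m^*$ as $L\to\infty$, uniformly over $\varphi$ satisfying \eqref{hb1} and \eqref{hb2} in $K_L$. In particular $\sigma_0(K_L;m)\to\sigma_m^*$ along $m|K_L|\in\NN$.

Moreover, there are constants $\bar c,C$ and a function $\omega$ tending to $0$ at infinity, depending only on $p,\gamma,m,M,C_0$, with the following properties. Let $E$ be a minimizer for $\sigma_\varphi(K_L;m)$ with such a $\varphi$, let $\ell\ge\bar c$, and let $K_\ell(a)\subset K_L$.
\begin{enumerate}
\item If $\dist(K_\ell(a),\partial K_L)\ge L^{1/2}$, then
\begin{gather}
\Big|\frac{W(E,\chi_{K_\ell(a)})}{|K_\ell|}-\sigma_m^*\Big|\le\omega(\ell),\label{energy}\\
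\big|\nu(K_\ell(a))-m|K_\ell|\big|\le C\ell.\label{count}
\end{gather}
\item If $\int_{\partial K_L\cap K_\ell(b)}|\varphi|^p\le M\ell^{2-\gamma}$ for all $b\in\partial K_L$, then \eqref{energy} holds with no condition on the distance.
\item If $\int_{\partial K_L\cap K_1(b)}|\varphi|^p\le M$ for all $b\in\partial K_L$, then both \eqref{energy} and \eqref{count} hold with no condition on the distance.
\end{enumerate}
\end{thm}

\begin{thm}\label{th2}
Let $m>0$. Then $\sigma_{per}(L;m)\to\sigma_m^*$ as $L\to\infty$ with $m|\TT_L|\in\NN$. There are $\bar c,C,\omega$, depending only on $m,C_0$, such that every minimizer satisfies \eqref{energy} and \eqref{count} for all $a$ and all $\bar c\le\ell\le L$. For $\ell>L\ge\bar c$ its periodic extension satisfies the same bounds, with $\omega(L)$ in place of $\omega(\ell)$.
\end{thm}

\subsection{Main results on the Coulomb gas}

As in \cite{rns}, assume that $V$ is $C^3$, that $\frac12V(x)-\log|x|\to+\infty$ at infinity, that $0<\underline m\le\frac{\Delta V}{4\pi}\le\overline m$, and that the support $\Sigma$ of the equilibrium measure has $C^1$ boundary. By classical potential theory \cite{safftotik}, $\Sigma$ is compact, the equilibrium measure has density $m_0=\frac{\Delta V}{4\pi}\1_\Sigma$, and for a suitable constant the continuous function $\zeta=-\log*\,m_0+\frac12V-\mathrm{const}$ is nonnegative and vanishes on $\Sigma$. The blown-up quantities are
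\begin{gather*}
x_i'=\sqrt n\,x_i,\quad \Sigma'=\sqrt n\,\Sigma,\quad m_0'=m_0(\cdot/\sqrt n),\quad \zeta'=n\zeta(\cdot/\sqrt n),\\
\nu_n'=\sum_i\delta_{x_i'},\qquad H_n=-\log*(\nu_n'-m_0'),\qquad E_n=-\nabla H_n .
\end{gather*}
Expanding \eqref{wn} around the equilibrium measure gives, for any distinct points, the identity \cite[Lemma 2.1]{ss2}
\begin{equation}\label{split}
w_n(x_1,\dots,x_n)=c(n,V)+\frac1\pi W(E_n,\1_{\RR^2})+2\sum_i\zeta'(x_i').
\end{equation}

\begin{thm}\label{th3}
There are $\bar c,C$ and $\omega$ tending to $0$ at infinity, depending only on $V,C_0$, such that for every $n$ and every minimizer of $w_n$:
\begin{enumerate}
\item all the $x_i$ belong to $\Sigma$;
\item if $\ell\ge\bar c$, $K_\ell(a)\subset\Sigma'$ and $\dist(K_\ell(a),\partial\Sigma')\ge\bar c$, then
\begin{gather}
\Big|W(E_n,\chi_{K_\ell(a)})-\int_{K_\ell(a)}\sigma^*_{m_0'(x)}\,dx\Big|\le\omega(\ell)\,\ell^2,\label{energygas}\\
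\Big|\nu_n'(K_\ell(a))-\int_{K_\ell(a)}m_0'\Big|\le C\ell.\label{countgas}
\end{gather}
\end{enumerate}
\end{thm}

In \cite[Theorem 3]{rns} the distance to $\partial\Sigma'$ is at least $n^{\beta/2}$ and the limit $n\to\infty$ is taken first. In that regime $C$ depends only on $\|m_0\|_{L^\infty}$; see Remark \ref{remconst}.

\subsection{Plan of the paper}

Section \ref{sec2} computes the minimal energy in a large square with good flux. Section \ref{sec3} bounds the field of a minimizer, and uses from Section \ref{sec2} only the classical facts of Subsection \ref{prelim}. The two are combined in Section \ref{sec4} for Theorems \ref{th1} and \ref{th2}, and in Section \ref{sec5} for Theorem \ref{th3}.

\section{Comparison of the minimization problems}\label{sec2}

The goal of this section is the following result.

\begin{prop}\label{proplim}
Let $Q$ have size $\ell$, let $\rho$ be continuous with $|\rho-m|\le\ell^{-2}$ in $Q$, and let $\varphi$ be good. Then
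\[
F(Q;\rho,\varphi)=\sigma_m^*|Q|+o(\ell^2)\qquad\text{as }\ell\to\infty,
\]
uniformly in $\rho$, in $\varphi$, and in $m$ in compact subsets of $(0,\infty)$. The function $m\mapsto\sigma_m^*$ is finite and continuous.
\end{prop}

\subsection{Preliminary facts}\label{prelim}

Let $Q$ have size $\ell\ge1$. Let $g$ be the $4\ell$-periodic solution of $-\Delta g=2\pi(\delta_0-(4\ell)^{-2})$ with $\min g=0$, and let $|x|_\TT$ be the distance from $x$ to the lattice of periods. By scaling,
\begin{equation}\label{g}
g(x)=\log\frac{\ell}{|x|_\TT}+O(1),\qquad|\nabla g(x)|\le\frac C{|x|_\TT},
\end{equation}
with universal constants. Modulo periods, the reflections in the sides of $Q$ generate four isometries $\tau$. The Neumann Green function of $Q$ is $G(x,y)=\sum_\tau g(x-\tau y)\ge0$, and its regular part is
\begin{equation}\label{robin}
R(x)=\lim_{y\to x}\big(G(x,y)+\log|x-y|\big)=\log\ell+\mathrm{const}+\sum_{\tau\ne\mathrm{id}}g(x-\tau x).
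\end{equation}
If $\Gamma$ is the grid formed by the reflected copies of $\partial Q$, then $|x-\tau x|_\TT\ge2\dist(x,\Gamma)$ for $\tau\ne\mathrm{id}$.

Put $\mu=\rho\,dx+\frac1{2\pi}\varphi\,dS$, with $dS$ the arclength on $\partial Q$. Its potential is continuous because $p>1$. The curl-free field with charges $\nu$ and flux $\varphi$ is $-\nabla H$, where $H=\int G(\cdot,y)\,d(\nu-\mu)(y)$, and Green's formula gives
\begin{equation}\label{green}
W(-\nabla H,\1_Q)=\pi\iint_{x\ne y}G(x,y)\,d(\nu-\mu)(x)\,d(\nu-\mu)(y)+\pi\sum_{z\in\Lambda}R(z).
\end{equation}
This tends to $+\infty$ when charges collide or approach $\partial Q$, so the minimum $F$ is attained. The same formula holds on $\TT_L$, with the Green function of the torus and a constant $R$.

If $E$ is any field with the same charges, background and flux, then $E+\nabla H$ is in $L^2$, is bounded near the charges, and has zero divergence and flux. It is therefore orthogonal to $\nabla H$, and
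\begin{equation}\label{proj}
W(E,\1_Q)=W(-\nabla H,\1_Q)+\frac12\int_Q|E+\nabla H|^2 .
\end{equation}
This also holds on $\TT_L$, and on $\RR^2$ for neutral systems of compact support. So competitors need not be curl-free, and minimizers are gradients. In particular, a minimizer $E$ in $K_L$ or $\TT_L$ may be replaced inside a subsquare by any field with the same flux. Hence
\begin{equation}\label{locmin}
W(E,\1_Q)=F(Q;\rho,E\cdot\nn)
\end{equation}
for every subsquare $Q$ with no charge on its boundary. Whenever we select a square by averaging, we choose one with no charge on its boundary.

\subsection{A lower bound for the localized energy}

\begin{lem}\label{lemlow}
Let $U$ be a square or the region between two nested squares, and let $E$ be a field in $U$ with flux $\varphi$. Let $\theta:\RR^2\to[0,1]$ satisfy $|\nabla\theta|\le C_0$. Then
\[
\frac1C\int_U\theta|E|^p\le W(E,\theta\1_U)+C\big(\nu(U)+|U|\big)+\int_{\partial U}\theta|\varphi|^p,
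\]
where $C$ depends only on $p$, $C_0$ and $\|\rho\|_{L^\infty}$.
\end{lem}

\begin{proof}
Let $N=\nu(U)$. Near a charge where $\theta$ vanishes, $\theta|E|^2$ is integrable, so below $z$ ranges only over the charges with $\theta(z)>0$. Put $\eta_z=\theta(z)/(2C_0)$, so that $\theta\ge\theta(z)/2$ on $B(z,\eta_z)$. For small $\delta$ define
\[
f_z(x)=\log_+\frac{\eta_z}{\max(|x-z|,\delta)},\qquad f=\max_zf_z,\qquad U_\delta=U\setminus\bigcup_zB(z,\delta).
\]
Then $f=\log(\eta_z/\delta)$ on $B(z,\delta)$. Bounding the maximum by a sum, we find
\begin{gather}
\int_U\Big(f+\frac{f^2}\theta+f|\nabla f|+|\nabla f|^p\Big)+\int_{\partial U}f^{p/(p-1)}\le CN,\label{fbounds}\\
\frac12\int_U\theta|\nabla f|^2\le\pi\sum_z\theta(z)\log\frac{\eta_z}\delta+CN,\label{fenergy}
\end{gather}
where \eqref{fenergy} uses $\theta(x)\le\theta(z)+C_0|x-z|$. With $I=\int_{U_\delta}\theta|E+\nabla f|^2$ we have
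\[
\frac12\int_{U_\delta}\theta|E|^2=\frac I2-\int_U\theta E\cdot\nabla f-\frac12\int_U\theta|\nabla f|^2 .
\]
Testing the equation for $E$ against $\theta f$ gives
\[
-\int_U\theta E\cdot\nabla f=2\pi\sum_z\theta(z)\log\frac{\eta_z}\delta-2\pi\int_U\theta f\rho+\int_Uf\,\nabla\theta\cdot E-\int_{\partial U}\theta f\varphi .
\]
By Young's inequality, $\theta f|\varphi|\le\theta|\varphi|^p+f^{p/(p-1)}$ and
\[
f|\nabla\theta||E|\le\tfrac14\theta|E+\nabla f|^2+C_0^2f^2/\theta+C_0f|\nabla f| .
\]
We use the last bound on $U_\delta$; the discs $B(z,\delta)$ contribute $o_\delta(1)$ to $\int f|E|$. Together with \eqref{fbounds} and \eqref{fenergy}, this yields
\[
\frac12\int_{U_\delta}\theta|E|^2+\pi\log\delta\sum_z\theta(z)\ge\frac I4+\pi\sum_z\theta(z)\log\eta_z-CN-\int_{\partial U}\theta|\varphi|^p-o_\delta(1).
\]
Finally $\theta(z)\log\eta_z\ge-C$, and $|E|^p\le C(1+|E+\nabla f|^2+|\nabla f|^p)$. Let $\delta\to0$.
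\end{proof}

\begin{cor}\label{corsand}
Let $Q^-\subset Q^+$ be squares of sizes $\ell+O(\ell^\gamma)$, and let $E$ be a field in $Q^+$ whose fluxes through $\partial Q^-$ and $\partial Q^+$ are good. If $\1_{Q^-}\le\chi\le\1_{Q^+}$ and $|\nabla\chi|\le C$, then
\[
W(E,\1_{Q^-})-o(\ell^2)\le W(E,\chi)\le W(E,\1_{Q^+})+o(\ell^2).
\]
\end{cor}

\begin{proof}
Let $U=Q^+\setminus Q^-$. By Gauss' theorem and \eqref{hb2}, $\nu(U)\le C|U|+\int_{\partial U}|E\cdot\nn|=o(\ell^2)$. Apply Lemma \ref{lemlow} in $U$, with $\theta=\chi$ and with $\theta=1-\chi$.
\end{proof}

\subsection{Changing the boundary data}

\begin{lem}\label{lemfluid}
Let $Q\subset Q'$ be concentric squares of sizes $\ell$ and $\ell+w$, where $\sqrt\ell\le w\le3\ell^\gamma$. Let $\varphi,\varphi'$ be good fluxes on their boundaries for the background $m$. Then
\[
F(Q';m,\varphi')\le F(Q;m,\varphi)+o(\ell^2).
\]
\end{lem}

\begin{proof}
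\textbf{Step 1.} We turn the fluxes into a density of charge in $U=Q'\setminus Q$. Let $r=\sqrt\ell$, and let $\psi=\varphi$ on $\partial Q$ and $\psi=-\varphi'$ on $\partial Q'$. Since $2-\gamma<\frac{p+1}2$, we have $\|\psi\|_{L^p}=o(r^{1+1/p})$.

For $b\in\partial U$, let $S_b\subset\overline U$ be a quarter disc of radius $r$ with vertex $b$, whose orientation is constant along each half side. Set
\[
X_b(x)=\frac2\pi\Big(\frac1{|x-b|^2}-\frac1{r^2}\Big)(x-b)\,\1_{S_b}(x),\qquad X=\int_{\partial U}\psi(b)X_b\,dS(b).
\]
The vector field $X_b$ is tangent to the straight edges of $S_b$ and vanishes on its arc, so $\di X_b=\delta_b-\1_{S_b}/|S_b|$ in $\RR^2$. Hence $\di X=\psi\,dS-e$, where $e$ is supported in $\overline U$ and, by H\"older's inequality,
\[
|e|\le Cr^{-2}\,r^{1-1/p}\|\psi\|_{L^p}=o(1).
\]
Moreover $\int|X_b||X_{b'}|\le C\log_+(4r/|b-b'|)$. Young's inequality for this kernel on $\partial U$ gives
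\[
\int|X|^2\le Cr^{2-2/p}\|\psi\|_{L^p}^2=o(r^4)=o(\ell^2).
\]
Take a minimizer for $F(Q;m,\varphi)$ and extend it by $X$ in $U$. We obtain a field in $Q'$ with flux $\varphi'$ and background $m-f$, where $f=m\1_U-e/2\pi$. For large $\ell$ we have $0\le f\le2m$. By \eqref{hb1}, $k=\int f$ is an integer, and $0<k\le C\ell^{1+\gamma}$. By \eqref{proj},
\begin{equation}\label{fluid}
F(Q';m-f,\varphi')\le F(Q;m,\varphi)+o(\ell^2).
\end{equation}

\textbf{Step 2.} We replace $f$ by points. Take a minimizer for the left side of \eqref{fluid}, restore the background $m$, and add $k$ independent random charges with law $f/k$. By \eqref{green} in $Q'$, the expected change of energy is exactly
\[
\pi\int Rf-\frac\pi k\iint G(x,y)f(x)f(y)\,dx\,dy .
\]
Now $G\ge0$, and $R(x)\le C\log\ell+3\log_+(1/\dist(x,\partial Q'))$ by \eqref{g} and \eqref{robin}. So the expected change is at most $C\ell^{1+\gamma}\log\ell=o(\ell^2)$. Some realization does at least as well as the mean.
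\end{proof}

\subsection{Proof of Proposition \ref{proplim}}

We may take $Q=K_\ell$. In the first two steps $\rho=m$ is fixed.

\textbf{Step 1.} Lower bound. Choose $Q'=K_{\ell+w}$ with $w\in[\sqrt\ell,\sqrt\ell+1]$ and $m|Q'|\in\NN$. Even reflection of the potential of a minimizer for $F(Q';m,0)$ gives a periodic element of $\mathcal A_m$ with energy $F(Q';m,0)/|Q'|$. Thus, by Lemma \ref{lemfluid},
\[
\sigma_m^*|Q'|\le F(Q';m,0)\le F(Q;m,\varphi)+o(\ell^2).
\]

\textbf{Step 2.} Upper bound. Fix $E\in\mathcal A_m$ with $W(E)<\infty$; constants in this step may depend on $E$. Lemma \ref{lemlow} with $\theta=\chi_{K_{3\ell}}$ gives $\int_{K_{2\ell}}|E|^p\le C\ell^2$. By averaging, there are sizes $t_-\in[\ell-2\ell^\gamma,\ell-\ell^\gamma]$ and $t_+\in[\ell,\ell+\ell^\gamma]$ such that $E$ has good flux through $\partial K_{t_\pm}$. By Lemma \ref{lemfluid} and Corollary \ref{corsand},
\[
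F(K_\ell;m,\varphi)\le W(E,\1_{K_{t_-}})+o(\ell^2)\le W(E,\chi_{K_\ell})+o(\ell^2).
\]
Hence $\limsup_\ell\sup_\varphi F(K_\ell;m,\varphi)/|K_\ell|\le W(E)$, and we take the infimum over $E$. Since $F\ge-C\ell^2$ by Lemma \ref{lemlow}, this also shows that $\sigma_m^*$ is finite.

\textbf{Step 3.} Dependence on the background. The map $E\mapsto m^{-1/2}E(\cdot/\sqrt m)$ changes the background $m$ to $1$ and adds $\frac\pi2\nu(Q)\log m$ to the energy, where $\nu(Q)=m|Q|+o(\ell^2)$. This gives the uniformity in $m$, and the formula $\sigma_m^*=m(\sigma_1^*-\frac\pi2\log m)$.

For variable $\rho$, let $Y=\big(2\pi\int_0^{x_1}(\rho(t,x_2)-m)\,dt,\,0\big)$, so that $|Y|\le C/\ell$. Adding $Y$ maps the fields with data $(\rho,\varphi)$ bijectively onto those with data $(m,\varphi+Y\cdot\nn)$, and the new flux is good. For a field $E$ of either class, Lemma \ref{lemlow} gives
\[
|W(E\pm Y,\1_Q)-W(E,\1_Q)|\le\frac C\ell\int_Q(1+|E|^p)\le\frac C\ell\big(W(E,\1_Q)+C\ell^2\big).
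\]
Apply this first to the minimizer with background $m$, and then to the one with background $\rho$. In view of \eqref{proj}, the two minima differ by $O(\ell)$. \qed

\section{Local bounds on the field of a minimizer}\label{sec3}

We treat the three problems together. In each of them the minimizer is $E=-\nabla H$, where
\[
-\Delta H=2\pi(\nu-\rho-\lambda)\quad\text{in }\RR^2,
\]
and $d(x)$ denotes the distance to the boundary, as follows.
\begin{itemize}
\item[(P)] On the torus $\TT_L$, $L\ge1$, we extend $H$ periodically. Here $\rho=m$, $\lambda=0$ and $d=\infty$.
\item[(G)] For the Coulomb gas, $H=H_n$, $\rho=m_0'$, $\lambda=0$ and $d=\dist(\cdot,\RR^2\setminus\Sigma')$. In this section we then write $m$ for $\underline m$.
\item[(N)] In $K_L$ with flux $\varphi$, $L\ge1$, we extend $H$ by even reflections. Here $\rho=m$, $\lambda=\frac1\pi\varphi\,dS$ on the grid $\Gamma$, and $d=\dist(\cdot,\Gamma)$.
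\end{itemize}
Let $r\ge2$ be a length at which the background dominates the boundary charge, in the sense that
\begin{equation}\label{defr}
\int\log_+\frac{2r}{|x-y|}\,d|\lambda|(y)\le mr^2\qquad\text{for all }x\in\RR^2 .
\end{equation}
In cases (P) and (G) we take $r=2$.

\begin{prop}\label{propfield}
There are $C,C_*\ge1$, depending only on $p$, $m$ and, in case \emph{(G)}, $\overline m$, such that
\begin{equation}\label{bulk}
\int_{B(x,1)}|E|^p\le C\qquad\text{if }d(x)\ge C_*r .
\end{equation}
In case \emph{(N)} we also have
\begin{equation}\label{edge}
\int_{B(x,r)}|E|^p\le Cr^{p+2}\qquad\text{for all }x.
\end{equation}
\end{prop}

\subsection{Moving one charge}

For $z\in\Lambda$, let $g_z$ be the potential of the charge $z$ and its images, and let $T$ be the one-body term in the energy:
\begin{itemize}
\item[(P)] $g_z$ is the Green function of $\TT_L$ with pole $z$, and $T=0$;
\item[(G)] $g_z=-\log|\cdot-z|$ and $T=\zeta'$;
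\item[(N)] $g_z=G(\cdot,z)$ and $T=\frac12R$.
\end{itemize}
The function $H-g_z$ is continuous at $z$. We write
\[
H=g_z+v_z+\mathrm{const},\qquad v_z(z)=0,
\]
and note that $\Delta v_z\le2\pi(\rho+\lambda)$. By \eqref{green} or \eqref{wn}, moving the charge from $z$ to $y$ changes the energy by a positive multiple of $v_z(y)+T(y)-T(z)$. Therefore
\begin{equation}\label{move}
v_z(y)\ge T(z)-T(y)\qquad\text{for all }y\in\RR^2 .
\end{equation}
This is the only consequence of minimality used in the rest of this section.

\begin{proof}[Proof of item (1) of Theorem \ref{th3}]
We argue as in \cite{rns}. Suppose that $z\notin\Sigma'$. By \eqref{move}, $v_z\ge0=v_z(z)$ on $\Sigma'$. Since $v_z\to+\infty$ at infinity, it attains its global minimum at a point outside $\Sigma'$, where it is superharmonic. So it is constant on a component of $\RR^2\setminus\Sigma'$, which must be bounded. On this component $\zeta'$ is nonnegative and strictly subharmonic, with zero boundary values. This is impossible.
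\end{proof}

We denote by $\bar h(x)=\fint_{B(x,1)}h$ the average of a function over unit discs, and put
\[
A(z,s)=s^2+\int\log_+\frac s{|z-y|}\,d|\lambda|(y).
\]
Then $A(z,s)=s^2$ if $\lambda=0$ or $s\le d(z)$. By \eqref{defr} and a covering, $A(z,s)\le C_kr^2$ if $s\le kr$.

\begin{lem}\label{lemone}
For $z\in\Lambda$ and $s\ge1$,
\begin{equation}\label{growth}
\fint_{B(z,s)}|v_z|\le CA(z,s).
\end{equation}
For $|y-z|\le1$ and any $x$ (with $d(x)\ge1$ in case \emph{(G)}),
\begin{equation}\label{osc}
\bar H(y)-\bar H(x)\le C\log(2+|x-y|)+CA(z,2).
\end{equation}
\end{lem}

\begin{proof}
We first check that the negative part of $v_z$ satisfies
\begin{equation}\label{neg}
\fint_{B(x,1)}v_z^-\le C\log(2+|x-z|),\qquad\fint_{B(z,s)}v_z^-\le Cs^2 .
\end{equation}
In case (P), \eqref{move} says that $v_z^-=0$. In case (G) it gives $v_z^-\le\zeta'$. The function $\zeta'$ vanishes on $B(x,1)$ and at $z$, and $\Delta\zeta'\le2\pi\overline m$, so \eqref{neg} follows from the mean value inequality. In case (N), combine \eqref{g}, \eqref{robin} and $|z-\tau z|_\TT\le|q-\tau q|_\TT+2|q-z|$ to get, for all $q$,
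\[
v_z^-(q)\le C+\frac32\log\Big(1+\frac{|q-z|}{d(q)}\Big).
\]
This implies \eqref{neg}, because $\log(1+1/d)$ has bounded averages over unit discs.

Since $v_z(z)=0$ and $\Delta v_z\le2\pi(\rho+|\lambda|)$, Jensen's formula gives $\fint_{B(z,s)}v_z\le CA(z,s)$. With \eqref{neg}, this proves \eqref{growth}.

By \eqref{g}, $\bar g=\log\frac L{1+|\cdot|_\TT}+O(1)$, and the average of $-\log|\cdot|$ is $-\log(1+|\cdot|)+O(1)$. So in all three cases $\bar g_z(y)-\bar g_z(x)\le C\log(2+|x-y|)$. Finally $\bar v_z(y)\le CA(z,2)$ by \eqref{growth}, and $-\bar v_z(x)$ is bounded by \eqref{neg}. Adding these three bounds gives \eqref{osc}.
\end{proof}

\subsection{Proof of Proposition \ref{propfield}}

\textbf{Step 1.} We show that there is a charge near $x$. Let $D=C_1r$, with $C_1$ large, and in case (G) assume that $d(x)\ge D+2r$.

We first smear the boundary charge, if there is one. Let $\lambda_r(y)=\lambda(B(y,r))/\pi r^2$, and let $\xi$ be the convolution of $\lambda$ with the nonnegative kernel $\big(\log\frac r{|y|}-\frac12+\frac{|y|^2}{2r^2}\big)\1_{|y|<r}$. Then $-\Delta\xi=2\pi(\lambda-\lambda_r)$, and $\xi=0$ where $d\ge r$. By \eqref{defr}, $|\xi|\le mr^2$ and $|\lambda_r|\le m/(\pi\log2)\le m/2$.

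The function $u=\bar H+\bar\xi$ is continuous. It is bounded, since it is periodic or tends to $0$ at infinity. Outside the closed set $Z=\{\dist(\cdot,\Lambda)\le1\}$ it satisfies
\[
\Delta u=2\pi(\bar\rho+\bar\lambda_r)\ge\pi m\1_{B(x,D)} .
\]
The right side is the Laplacian of the barrier
\[
\Phi(y)=\frac{\pi m}4\begin{cases}|y-x|^2,&|y-x|\le D,\\ D^2\big(1+2\log\frac{|y-x|}D\big),&|y-x|\ge D.\end{cases}
\]
Thus $u-\Phi$ is subharmonic outside $Z$ and tends to $-\infty$ at infinity. By the maximum principle it attains its maximum at some $y\in Z$; let $z$ be a charge with $|y-z|\le1$. Comparing the values at $y$ and at $x$, and using \eqref{osc}, we get
\begin{equation}\label{key}
\Phi(y)\le u(y)-u(x)\le C\log(2+|x-y|)+CA(z,2)+|\bar\xi(x)|+|\bar\xi(y)| .
\end{equation}
The last three terms are at most $Cr^2$, with $C$ independent of $C_1$. For $C_1$ large, \eqref{key} therefore excludes $|x-y|\ge D$. If moreover $d(x)\ge D+2r$, then $d(y)\ge2r$, so $A(z,2)=4$ and $\bar\xi(x)=\bar\xi(y)=0$. In that case \eqref{key} becomes $|x-y|^2\le C\log(2+|x-y|)$. We have shown that
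\begin{equation}\label{nohole}
|x-z|\le Cr,\qquad\text{and}\qquad|x-z|\le C\quad\text{if }d(x)\ge D+2r .
\end{equation}

\textbf{Step 2.} We bound the field around the charge $z$. Let $s\ge4$. Test the nonnegative measure $2\pi(\rho+\lambda)-\Delta v_z$ against a bump function equal to $1$ on $B(z,s/2)$ and supported in $B(z,3s/4)$. By \eqref{growth}, we obtain $|\Delta v_z|(B(z,s/2))\le CA(z,s)$.

In $B(z,s/2)$, write $v_z$ as the potential of $\Delta v_z|_{B(z,s/2)}$, with kernel $\frac1{2\pi}\log(|\cdot|/s)$, plus a harmonic function. By \eqref{growth}, the mean modulus of the harmonic part is at most $CA(z,s)$. Since $p<2$, the gradients of both parts have $L^p$ mean at most $CA(z,s)/s$ on $B(z,s/4)$. The $L^p$ mean of $\nabla g_z$ on this disc is bounded by a constant. Hence
\[
\fint_{B(z,s/4)}|E|^p\le C\Big(\frac{A(z,s)}s\Big)^p .
\]
In view of \eqref{nohole}, the choice $s=4(|x-z|+1)$ gives \eqref{bulk} when $C_*$ is large, and the choice $s=4(|x-z|+r)$ gives \eqref{edge}. \qed

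\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec4}

\subsection{Reduction to the choice of two squares}\label{reduc}

Let $E$ be a minimizer. It suffices to find squares
\[
Q^-\subset K_{\ell-2}(a),\qquad Q^+\supset K_\ell(a)
\]
with controlled flux, by the following two observations.

\begin{itemize}
\item[(i)] Suppose that $Q^\pm$ have sizes $\ell+O(1)$ and $\int_{\partial Q^\pm}|E\cdot\nn|^p\le C\ell$. By Gauss' theorem, $|\nu(Q^\pm)-\int_{Q^\pm}\rho|\le C\ell$. Since $\nu\ge0$, the same bound holds for $K_\ell(a)$. This is \eqref{count}.
\item[(ii)] Suppose that $Q^\pm$ have sizes $\ell+O(\ell^\gamma)$, have good flux, and satisfy \eqref{locmin}, and that $\rho$ is as in Proposition \ref{proplim} on both. Then $W(E,\1_{Q^\pm})=\sigma_m^*|K_\ell|+o(\ell^2)$. By Corollary \ref{corsand}, the same holds for $W(E,\chi)$ whenever $\1_{K_{\ell-2}(a)}\le\chi\le\1_{K_\ell(a)}$ and $|\nabla\chi|\le C$. This contains \eqref{energy}.
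\end{itemize}

If $d\ge C_*r$ on $K_{\ell+1}(a)$, then \eqref{bulk} gives $\int_{K_{\ell+1}(a)\setminus K_{\ell-3}(a)}|E|^p\le C\ell$. Averaging over concentric squares then provides $Q^\pm\subset K_{\ell+1}(a)$ as in (i). Their fluxes are good, since $2-\gamma>1$.

We shall also use that the energy estimate passes from small squares to large ones. Cut $K_\ell(a)$ into equal squares $K_s(a_i)$, and take a partition of unity $(\theta_i)$ on $K_\ell(a)$ with bounded gradients and with $\theta_i$ supported in $K_{s+1/2}(a_i)$. Then
\begin{equation}\label{partition}
W(E,\chi_{K_\ell(a)})=\sum_iW(E,\theta_i\chi_{K_\ell(a)}),
\end{equation}
and each $\theta_i\chi_{K_\ell(a)}$ is a cutoff of the kind allowed in (ii) for $K_{s+1}(a_i)$.

\subsection{Proof of Theorem \ref{th1}}

The convergence of $\sigma_\varphi$ is contained in Proposition \ref{proplim}.

\textbf{Step 1.} Choice of $r$. For $r\le L$, H\"older's inequality bounds the left side of \eqref{defr} by $Cr^{1-1/p}\|\varphi\|_{L^p(\Gamma\cap B(x,2r))}$. Let $\alpha=\frac{2-\gamma}{p+1}<\frac12$. If $\bar c$ is large, then \eqref{defr} holds with
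\[
r=CL^\alpha\ \text{ in item (1)},\qquad r=C\ell^\alpha\ \text{ in item (2)},\qquad r=C\ \text{ in item (3)}.
\]
In item (1) we have $L^{1/2}\ge C_*r+1$, so Subsection \ref{reduc} applies and proves the claim.

\textbf{Step 2.} Squares near the boundary. For items (2) and (3), put $w=C_*r$. By \eqref{bulk} and averaging, there is a square $Q^-$ centered at $a$, of size in $[\ell-w-1,\ell-w]$, with $\int_{\partial Q^-}|E|^p\le C\ell$.

If $L\le\ell+3w$, take $Q^+=K_L$. Otherwise, for $t\in[3w,4w]$, enlarge each of the two intervals whose product is $K_\ell(a)$ to an interval of length $2\ell+t$. If the old interval is within $3w$ of an endpoint of $[-L,L]$, start the new one at that endpoint; if not, keep the same center. This defines squares $Q_t$ with $K_\ell(a)\subset Q_t\subset K_L$.

Each side of $Q_t$ either lies on $\partial K_L$, or moves with speed at least $\frac12$ and stays at distance at least $w$ from the parallel sides of $K_L$. A moving side sweeps a strip of width at most $w$, in which $d\ge w$ except in at most two end pieces of diameter $O(r)$. By \eqref{bulk} and \eqref{edge}, the integral of $|E|^p$ over this strip is at most $C(\ell w+r^{p+2})$. Averaging in $t$, we find $Q^+=Q_t$ with
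\[
\int_{\partial Q^+\setminus\partial K_L}|E|^p\le C(\ell+r^{p+1}).
\]
On $\partial Q^+\cap\partial K_L$ we use the assumption on $\varphi$. In both cases $Q^\pm$ have sizes $\ell+O(r)$. The integrals $\int_{\partial Q^\pm}|E\cdot\nn|^p$ are $O(\ell^{2-\gamma})$ in item (2) and $O(\ell)$ in item (3). So (ii) proves item (2), and (i) and (ii) prove item (3). \qed

\subsection{Proof of Theorem \ref{th2}}

Periodic extension gives $\sigma_m^*\le\sigma_{per}(L;m)$. A field in $K_L$ with zero flux is also a field in $\TT_L$, so $\sigma_{per}(L;m)\le\sigma_0(K_L;m)$ by \eqref{proj}. This proves the convergence.

Since \eqref{bulk} holds everywhere, Subsection \ref{reduc} gives \eqref{count} for all $\ell\ge\bar c$. It also gives \eqref{energy} when $\ell+1<L$, because $Q^+$ then embeds in the torus. For larger $\ell$, use \eqref{partition} with $s\in[L/4,L/2]$. \qed

\section{The case of the Coulomb gas}\label{sec5}

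It remains to prove item (2) of Theorem \ref{th3}. Here $r=2$, so for large $\bar c$ the bound \eqref{bulk} holds on $K_{\ell+2}(a)$. Observation (i) then gives \eqref{countgas}.

Next, $E_n$ satisfies \eqref{locmin} in squares $Q\subset\Sigma'$. Indeed, replace $E_n$ in $Q$ by another field with the same flux. The number of charges is unchanged, and so is the last term of \eqref{split}, since $\zeta'=0$ on $Q$. If the energy in $Q$ decreased, then by \eqref{proj} in $\RR^2$ the new points would have smaller $w_n$.

Now use \eqref{partition} with $s\in[\ell^{1/4},2\ell^{1/4}]$. We have $\ell\le C\sqrt n$, and $|\nabla m_0'|\le C/\sqrt n$ in $\Sigma'$. Thus on $K_{s+2}(a_i)$, for large $\ell$,
\[
|m_0'-m_0'(a_i)|\le Cs/\ell\le(s+2)^{-2}.
\]
Observation (ii) applies with $m=m_0'(a_i)\in[\underline m,\overline m]$, and gives
\[
W(E_n,\theta_i\chi_{K_\ell(a)})=\sigma^*_{m_0'(a_i)}|K_s|+o(s^2)=\int_{K_s(a_i)}\sigma^*_{m_0'(x)}\,dx+o(s^2),
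\]
uniformly in $i$, $a$ and $n$. Summing over $i$ proves \eqref{energygas}. \qed

\begin{rem}\label{remconst}
Suppose, as in \cite{rns}, that $n\to\infty$ with $\ell$ fixed and $\dist(K_\ell(a),\partial\Sigma')\to\infty$. Dilate so that $m_0'(a)=1$. On any disc of fixed radius around $a$ we then have $T=0$ and $\frac12\le\rho\le2$ for large $n$, so the barrier can be taken with $m=\frac12$. In the proof of \eqref{bulk}, the global bounds on $\Delta V$ now serve only to show that $|x-y|<D$. Once this is known, all the estimates take place in such a disc, and their constants are universal. Undoing the dilation, the $\limsup$ in $n$ of the left side of \eqref{countgas} is at most $C(1+\|m_0\|_{L^\infty}^{1/2}\ell)$, with $C$ universal.
\end{rem}

\end{document}
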